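\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\adj}{\operatorname{adj}}

\title{\textbf{Identifying Dark Matter Event Topologies in Mixed Samples\\ with Any Number of Jets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pair-produced particles that cascade to dark matter and identical jets, and ask whether the jet momenta determine the event topology. The existing end-point method was demonstrated for four jets and needs one topology to dominate the sample. We prove that, in the narrow-width approximation, the distribution of unordered jets determines every decay chain with at least two jets, and which of these chains are produced together. This holds for any jet multiplicity and any finite mixture of processes, with initial state radiation and smooth backgrounds. The matrix elements and acceptances may be unknown, provided they are smooth and do not vanish identically on the kinematic boundary. The sequence of on-shell and off-shell steps in each chain is also determined. We then define a linear function of squared dijet masses that has a vertical edge for an on-shell chain of any length. Wrong combinations of jets can neither imitate nor cancel this edge. It leads to a counting test with a proven error bound for finite samples and small jet energy smearing. All results are analytic.
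\end{abstract}

\section{Introduction}

If dark matter is stabilized by a $\mathbb Z_2$ symmetry, its heavier partners are produced in pairs at the Large Hadron Collider, and each decay chain ends with an invisible particle. Many ways of measuring the masses in such events are known \cite{reviews}. Most take the event topology as an input. This input is hardest to obtain when all visible particles are jets, because nothing marks the chain or the vertex from which a jet came.

Bai and Cheng \cite{BC} treated the final state $4j+\met$. They separated the topologies $4\oplus0$, $3\oplus1$ and $2\oplus2$ with four invariant mass functions, each having an end point for some topologies only. In their simulations several hundred signal events were enough. Their method requires one dominant topology, and they found that it fails for a mixture of $3\oplus1$ and $2\oplus2$ with comparable weights. Standard Model backgrounds were neglected, and the extension to more jets was only outlined.

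Later work addressed the structure of a single chain. Invariant mass shapes were used for two visible particles \cite{CKMP}, and sorted end points were derived for chains with three \cite{KMP} and four \cite{Klimek}. The full boundary of phase space carries more information than the end points \cite{AKWY}, and it can be located in the presence of background \cite{Debnath}. The study closest to ours is that of Altunkaynak, Kilic and Klimek \cite{AKK}. They showed numerically that this boundary discriminates among the vertex patterns of one chain with three or four visible particles, without backgrounds, combinatorics or spin correlations. More generally, the boundaries are singularities of the projection onto the visible momenta \cite{IWKim,MS}, and Ref.~\cite{IWKim} remarks that a wrong topology should show no such singularity. We know of no proof that different topologies cannot share a singularity, or that singularities cannot cancel in the sum over processes and jet assignments.

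In this paper we settle both points for chains of any length. The main result, Theorem~\ref{main}, identifies the topologies in an arbitrary mixture together with the vertex pattern of each chain. The underlying idea is that the event density is smooth when one chain is boosted relative to the rest of the event. A singularity in the jet distribution must therefore be tied to the jets of one chain. Unlike an end point, it survives when other processes populate the region beyond it. We report no simulation, and we do not claim a smaller event count than Ref.~\cite{BC} for its pure samples.

Section~\ref{functions} defines the event samples and the edge functions. Section~\ref{realistic} treats finite statistics and smearing, then off-shell decays and mixtures, and then initial state radiation (ISR). We conclude in Section~\ref{conclusions}. The two appendices prove Theorem~\ref{main}.

\section{Edge Functions for $nj+\met$ Event Topologies}
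\label{functions}

An event has $n$ massless jets with momenta $p_i$, and we write $s_{ij}=2p_i\cdot p_j$. A chain is a sequence $Y_0\to Y_1\to\dots\to Y_L$ of on-shell particles with masses $M_0>\dots>M_L>0$. We use $Y_l$ also for the momenta, and $q=Y_L$ is invisible. Vertex $b$ emits $n_b\ge1$ jets with total momentum $Q_b=Y_{b-1}-Y_b$. A vertex with $n_b\ge2$ describes a decay through off-shell states. We put
\[
d_b=M_{b-1}^2-M_b^2,\qquad R_b=M_b^2/M_{b-1}^2 .
\]
A \emph{process} has two chains, with $a\ge a'\ge0$ jets, and $n-a-a'$ ISR jets. Its topology is $a\oplus a'$. Its events are distributed as $W\,d\Phi$, where
\begin{equation}
d\Phi=\prod_{i=1}^n\frac{d^3p_i}{2E_i}\ \prod_{\rm chains}d^4q\;\theta(q^0)\prod_{l=0}^{L}\delta(Y_l^2-M_l^2).
\end{equation}
The weight $W\ge0$ contains the parton densities, the matrix element with all spin correlations, and the acceptance. There is no transverse momentum delta function, because the recoil against soft radiation has been integrated over and is taken to be smoothly distributed. We assume:
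\begin{itemize}
\item[(A1)] $W$ is twice continuously differentiable and has compact support. On the support, all jets lie above a $p_T$ threshold and all $s_{ij}\ge s_0>0$.
\end{itemize}
Sharp cuts are brought into this form by weighting the selected events with a smooth function that vanishes near the cuts.

A \emph{sample} is a finite sum of processes, normalized to one, with the jet labels forgotten. A smooth background is a process with $a=a'=0$.

Fix $k\ge3$ and $\tau\ge1$. For two jets $i,j$ and a set $J$ of $k-2$ other jets, define
\begin{equation}
G_{k,\tau}=2p_i\cdot\Big(\sum_{m\in J}p_m+\tau\,p_j\Big).
\label{G}
\end{equation}
All $T=n(n-1)\binom{n-2}{k-2}$ choices are entered in one histogram, whose density per event we call $\rho_{k,\tau}(g)$.

A \emph{run} is the set of all jets from the vertices $b,\dots,b'$ of one chain, where $b<b'$ and $n_b=n_{b'}=1$. Let $\theta$ be the angle between its first and last jets in the rest frame of $Y_{b'-1}$, and let $u=(1-\cos\theta)/2$. The \emph{strength} $h$ of the run is the density in $u$ of its process, evaluated at $u=1$. It is positive unless $W$ vanishes whenever $u=1$. For isotropic decays without cuts, $h$ is the fraction of the sample due to that process.

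\begin{theorem}\label{edge}
Assume (A1). Every run of $k$ jets gives $\rho_{k,\tau}$ a downward step of height at least $h/d_b$ at
\begin{equation}
g=d_b,\qquad \tau=\frac1{1-R_{b'}} .
\label{position}
\end{equation}
No other choice of jets gives a step in either direction, for any $g$ or $\tau$. If all chains have fewer than $k$ jets, $\rho_{k,\tau}$ has a bounded derivative.
\end{theorem}

\begin{proof}
Fix a process and a choice of jets. For later use, allow arbitrary positive coefficients, $G=\sum_m c_ms_{im}$, and put $c_m=0$ for unused jets. Let $\rho$ be the density of $G$.

\emph{The jets are not all on one chain.} Keep fixed the chain containing jet $i$, or only that jet if it is from ISR. Boost everything else along the direction of $p_i$, so that its products with $p_i$ are multiplied by $e^t$. This flow preserves $d\Phi$. Its generator $X$ satisfies $XG=B$ and $XB=B$, where $B$ is the part of $G$ due to the boosted jets. By (A1), $B$ is bounded away from zero. Two integrations by parts give, for any test function $f$,
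\begin{equation}
\int f''(G)\,W\,d\Phi=\int f(G)\,\frac{(X-2)(X-1)W}{B^2}\,d\Phi .
\end{equation}
Thus $\rho''$ is a finite measure. Since $\rho$ has compact support,
\begin{equation}
|\rho'|\le\int B^{-2}\,\big|(X-2)(X-1)W\big|\,d\Phi .
\label{smooth}
\end{equation}

\emph{The jets are all on one chain.} Write each multi-jet vertex as a sequence of two-body decays, integrated over virtual masses. Number the jets along the chain, so that $p_m=Y_{m-1}-Y_m$. Generate the phase space outward from the decay that emits jet $i$. Each further jet is then isotropic in the rest frame of the adjacent $Y$ already generated. Let $u_m=(1-\cos\theta_m)/2$, where $\theta_m$ is its angle to $p_i$ in that frame. The $u_m$ are independent and flat under $d\Phi$. For $m>i$,
\begin{equation}
s_{im}=d_iZ_{m-1}(1-R_m)u_m=d_i(Z_{m-1}-Z_m),\qquad
Z_m=\prod_{i<r\le m}\big[1-(1-R_r)u_r\big].
\label{down}
\end{equation}
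This follows step by step from $2p_i\cdot Y_i=d_i$, with $d_iZ_m=2p_i\cdot Y_m$. In the same way, for $m<i$,
\begin{equation}
s_{im}=d_i(R_m^{-1}-1)u_m\prod_{m<r<i}\big[1+(R_r^{-1}-1)u_r\big].
\label{up}
\end{equation}

Let $l$ be the chosen jet farthest from $i$ on one side. Integrate $W$ over its azimuth and over the decay angles beyond it. Call the result $w(\omega,u_l)$, where $\omega$ denotes the remaining variables. The derivative $\partial_uw$ is bounded, because the azimuthal average of a $C^2$ function on a sphere has a bounded derivative in $\cos\theta$.

We have $G=G_0(\omega)+C(\omega)u_l$. By (A1), $w(\omega,0)=0$, and $C\ge c_ls_0$ wherever $w\ne0$. With $\hat G=G_0+C$ it follows that
\begin{equation}
\rho'(g)=\int_{G_0<g<\hat G}\!d\omega\;\frac{\partial_uw}{C^2}\;-\;\int d\omega\;\frac{w(\omega,1)}{C}\,\delta(g-\hat G).
\label{oneside}
\end{equation}
The first term is bounded, and the second is a negative measure. Hence there is no upward step. A downward step requires $\hat G=g$ on a set of positive measure. Since $\hat G$ is analytic in the $u_m$ and the virtual masses, it must then be constant.

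If chosen jets lie on both sides of $i$, $\hat G$ increases with the outermost $u_m$ on the other side. If they all precede $i$, it increases with $u_{i-1}$, by Eq.~\eqref{up} and $k\ge3$. So they all follow $i$, and
\[
\hat G/d_i=\sum_{i<m<l}c_m(Z_{m-1}-Z_m)+c_l(1-R_l)Z_{l-1},\qquad Z_i=1 .
\]
The $Z_m$ with $i<m<l$ are independent coordinates. Therefore $\hat G$ is constant exactly when
\[
c_{i+1}=\dots=c_{l-1}=c_l(1-R_l)
\]
and neither $d_i$ nor $R_l$ involves a virtual mass. For the coefficients in Eq.~\eqref{G}, this says that the jets form a run with first jet $i$ and last jet $j=l$, and that Eq.~\eqref{position} holds. In that case $C=d_iZ_{l-1}\le d_i$ and $\int w(\omega,1)\,d\omega=h$, which gives the height.
\end{proof}

For a run, Eq.~\eqref{down} gives $G=d_i[1-Z_{l-1}(1-u_l)]$. For isotropic decays without cuts, at least a fraction $\delta$ of the correct entries therefore lies within a relative distance $\delta$ of the edge. This holds for every spectrum and every chain length. For $k=3$ the edge is a projection of a known boundary line of the squark cascade \cite{lines}. Unweighted sums of squared masses, and histograms of all assignments, were used for that cascade in Ref.~\cite{MMPP}.

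As an illustration, take the on-shell spectra of Ref.~\cite{BC}, with a 200~GeV dark matter particle and steps of 200~GeV.
\begin{itemize}
\item For $4\oplus0$, $\sqrt{G_{4,4/3}}$ has an edge at 600~GeV.
\item For $3\oplus1$, $\sqrt{G_{3,4/3}}$ has an edge at 529~GeV, and there is none with $k=4$.
\item For $2\oplus2$, there is no edge with $k=3$ or $4$.
\end{itemize}
Adding ISR or a smooth background does not change these statements.

\section{Realistic Event Samples}
\label{realistic}

The coefficients in Eq.~\eqref{G} are positive, so errors on the jet energies are not amplified. Suppose each measured jet momentum is $e^{\epsilon_i}p_i$ with $|\epsilon_i|\le\sigma$. We include the distribution of the $\epsilon_i$ and the cuts on measured momenta in $W$, and require (A1) uniformly in $\epsilon$.

At fixed $\epsilon$, smearing only changes the coefficients $c_m$. By Eqs.~\eqref{smooth} and \eqref{oneside}, the measured density $\varrho$ of $y=\ln G_{k,\tau}$ therefore obeys
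\begin{equation}
\varrho\le P,\qquad \varrho'=r-\nu,\qquad |r|\le\Lambda .
\label{bounds}
\end{equation}
Here $\nu$ is a positive measure, which vanishes if all chains have fewer than $k$ jets. The constants $P$ and $\Lambda$ are uniform over a bounded range of $\tau$ and $\sigma$.

Suppose we look for a run of strength at least $h$, with its edge in a given rectangle of the $(y,\ln\tau)$ plane. Take $P\ge h$ and set $\delta=h/(8\Lambda)$. Choose $K$ grid points so that every point of the rectangle is within $\delta/8$ of one of them in each coordinate. At each grid point, count the entries in $[y-\delta,y)$, subtract those in $[y,y+\delta)$, and divide by the number of events $N$. Call the result $\mathcal D$. We declare a chain with at least $k$ jets if $\mathcal D>h\delta/4$ at some grid point.

\begin{corollary}\label{count}
Let $\sigma\le\delta/8$. The probability of a false declaration and the probability of missing such a run are each at most
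\begin{equation}
K\exp\Big(-\frac{Nh^2\delta}{270\,PT}\Big).
\end{equation}
\end{corollary}

\begin{proof}
Integration by parts gives $\langle\mathcal D\rangle=-\int(\delta-|y'-y|)_+\,\varrho'(y')\,dy'$. If no chain has $k$ or more jets, this is at most $\Lambda\delta^2=h\delta/8$.

Now suppose the run is present, and take the grid point nearest to its edge. By Eq.~\eqref{oneside}, it contributes to $\nu$ a mass $\int w(\omega,1)\,(\hat G/C)\,d\omega\ge h$. This mass lies within $2\sigma+\delta/8+\delta/8\le\delta/2$ of $y$. Hence $\langle\mathcal D\rangle\ge h\delta/2-\Lambda\delta^2=3h\delta/8$.

In both cases the mean is at least $t=h\delta/8$ from the threshold. One event contributes at most $T$ in absolute value, with variance at most $v=2\delta PT$. Bernstein's inequality bounds each tail by $\exp[-Nt^2/(2v+4Tt/3)]$. Summing over the grid gives the claim.
\end{proof}

Thus $O(h^{-3}\ln h^{-1})$ events suffice as the signal strength $h$ becomes small, provided the resolution condition holds. The test needs the smoothness bound $\Lambda$, but no background shape or normalization.

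\subsection{Off-Shell Decays and Mixtures of Topologies}

The functions $G_{k,\tau}$ need two-body decays at both ends of a run, and they do not show which chains occur together. The full distribution removes both restrictions.

For a chain with $a\ge2$ jets, define its \emph{type} to be the ordered list $(n_1,\dots,n_L)$ together with the following mass information:
\begin{itemize}
\item all masses $M_0,\dots,M_L$, if $a\ge3$ and $L\ge2$;
\item the end point of its total visible mass, otherwise.
\end{itemize}

A configuration of such a chain is \emph{critical} if $Y_0,\dots,Y_L$ are linearly dependent. For $L\le3$ this means that the jets lie on the boundary of their allowed region, and for $L\ge4$ it always holds. A one-jet chain is critical if the jet and the invisible particle have equal rapidities. A chain without jets is always critical. We assume that the boundary has not been removed entirely:
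\begin{itemize}
\item[(A2)] In each process, $W>0$ at some configuration in which both chains are critical.
\end{itemize}

\begin{theorem}\label{main}
Let two samples satisfy (A1) and (A2) and have the same distribution of unordered jet momenta and missing transverse momentum. Then the following lists are the same for both:
\begin{itemize}
\item[(i)] the types of all chains with at least two jets;
\item[(ii)] the pairs of such types that occur together in a process;
\item[(iii)] among the types in (i) that occur in no such pair, those that occur opposite a one-jet chain.
\end{itemize}
Lists (i) and (ii) are determined by the jets alone.
\end{theorem}

The proof is given in Appendices~\ref{geometry} and \ref{separation}. The masses need not be generic, different processes may share particles or whole chains, and the number of processes and their fractions are unknown.

If the signal has no ISR jets and $n\ge3$, the longer chain has $a\ge2$ and the other has $n-a$ jets. List (i) then gives \emph{every signal topology in the mixture}. For $n=4$, one can decide separately whether each of $4\oplus0$, $3\oplus1$ and $2\oplus2$ is present, for on-shell or off-shell decays and with a background. This includes the mixtures left unresolved in Ref.~\cite{BC}. For a single chain, list (i) proves for every length the distinction between vertex patterns studied numerically in Ref.~\cite{AKK}.

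A standard compactness argument, of the kind used in Ref.~\cite{HW}, extends the theorem to finite and slightly distorted samples.

\begin{corollary}\label{stable}
Take two families of samples satisfying (A1) and (A2), each depending continuously on parameters in a compact set. Suppose every member of one family differs from every member of the other in at least one of the lists (i)--(iii). Then there are constants $\eta>0$ and $K'$, and a test that selects the correct family with error probability at most $2K'e^{-N\eta^2/32}$. The bound still holds if the events are independently displaced by a mean distance below $\eta/4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, any two members of different families give different means to some function of the event with absolute value and Lipschitz constant at most one. By compactness, finitely many such functions, $K'$ in number, separate every pair by at least some $\eta>0$. Choose the member whose $K'$ means are closest to the observed ones in the maximum norm. The displacement shifts each mean by less than $\eta/4$. The choice can therefore be in the wrong family only if some observed mean fluctuates by more than $\eta/4$. Hoeffding's inequality gives the bound.
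\end{proof}

\subsection{Topologies with Initial State Radiation}

The $2\oplus1\oplus{\rm ISR}$ topology has no end point in the four invariant mass functions of Ref.~\cite{BC}. The $3\oplus0\oplus{\rm ISR}$ topology has the same end points as $3\oplus1$. That paper therefore relied on the expected shape of the ISR spectrum.

Theorem~\ref{main} needs no such input. For one signal process with $a\ge2$ and a smooth background, list (ii) gives $a$ and $a'$ if $a'\ge2$. Otherwise list (i) gives $a$, and list (iii) decides between $a'=1$ and $a'=0$. The number of ISR jets follows. In particular, all five topologies of Ref.~\cite{BC} are distinguished.

The reason for (iii) is simple. On the boundary of the longer chain, its invisible momentum is fixed by its jets, as is familiar at the dilepton edge \cite{edgeframe}. The missing momentum then measures the transverse momentum of the other invisible particle. This has a Jacobian peak if that particle was emitted together with a jet, and none if it was produced directly.

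One ambiguity in mixtures cannot be removed under our assumptions. Suppose a chain occurs opposite a one-jet chain. Add a process in which the latter is replaced by a directly produced invisible particle and an ISR jet, with their transverse mass kept strictly below the parent mass. Away from the Jacobian peak, any smooth density in the observed momenta is obtained by a smooth change of the original $W$. The added process is then undetectable.

\section{Discussion and Conclusions}
\label{conclusions}

We have shown that unordered jets determine all chains with at least two jets, their vertex patterns, and the way they are paired. The result holds for any multiplicity and any finite mixture, without a model of the production, the spins or the smooth background. For on-shell chains, the length can already be read from vertical edges in the one-dimensional histograms of $G_{k,\tau}$.

The results have definite limits. We assumed narrow widths, one invisible particle per chain, and no lost decay jets. Departures from these assumptions are covered only when they are small in the sense of Corollary~\ref{stable}. Backgrounds with their own narrow resonances require separate treatment. The $1\oplus1$ topology, also left open in Ref.~\cite{BC}, is not identified here. Finally, the constants in both corollaries depend on the sample and have not been evaluated for a detector. Finding the luminosity needed at a realistic jet resolution requires a simulation.

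\appendix

\section{The Kinematic Boundary of One Chain}
\label{geometry}

Consider a chain with $a\ge2$ jets. Let $V$ be the set of jet momenta of its critical configurations, within the region where all $s_{ij}>0$. It is a semialgebraic set. The word ``generic'' means outside a subset of lower dimension.

\subsection{The density near the boundary}

Let $\Gamma_{bb'}=Q_b\cdot Q_{b'}$ and $Q=\sum_bQ_b$. Define
\[
A=2M_0^2+2M_L^2,\qquad v_b=\sum_{b'}\operatorname{sgn}(b-b')\,\Gamma_{bb'} .
\]
The mass-shell conditions give $(Y_0+Y_L)\cdot Q_b=d_b+v_b$ and $(Y_0+Y_L)^2=A-Q^2$. The Gram determinant of $Q_1,\dots,Q_L,Y_0+Y_L$ is therefore
\begin{equation}
\Delta=(A-Q^2)\det\Gamma-(d+v)^T(\adj\Gamma)(d+v)=4\det(Y_l\cdot Y_{l'}).
\label{Delta}
\end{equation}

Let $L\le3$. Outside a set of codimension at least two, the $Q_b$ are independent. The differences of the mass-shell conditions then fix the projection $q_\parallel$ of $q$ on their span. The rest of $q$ lies on a sphere in $4-L$ Euclidean dimensions, with squared radius $H=-\Delta/(4\det\Gamma)$. Near a generic point of the hypersurface $V$, on which $H=0$, this gives the familiar form \cite{AKWY,IWKim}
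\begin{equation}
\int d^4q\;\theta(q^0)\prod_l\delta(Y_l^2-M_l^2)\,W
=\mathcal J\,\theta(H)\,H^{1-L/2}\big[W(q_\parallel)+O(H)\big],\qquad \mathcal J>0 .
\label{local}
\end{equation}
Away from $V$ and the exceptional set, the integral is $C^2$ in the jet momenta. For a chain with zero or one jet it is $C^2$ everywhere, since $q$ then ranges over a smoothly varying hyperboloid or paraboloid.

For $L=1$, $V$ is given by $Q^2=(M_0-M_1)^2$. For $(n_1,n_2)=(1,1)$ it is given by $Q^2=d_1d_2/M_1^2$. In both cases the allowed region lies at smaller $Q^2$.

For $L\ge4$, the $Q_b$ generically span Minkowski space and determine $q$, as in the mass relation method \cite{KNP}. The jets are then confined to $V$, which has codimension $L-3$. Their density with respect to its surface measure is $\mathcal J\,W(q)$, with $\mathcal J>0$ at generic points.

\subsection{The boundary determines the chain}

\begin{lemma}\label{rigid}
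(a) No open piece of $V$ is invariant under the infinitesimal Lorentz transformations of a nonempty proper subset of the jets.

(b) Suppose two chains on the same $a\ge3$ labelled jets share an open piece of their sets $V$. Then they assign the jets to the same vertices in the same order, and they have the same type.
\end{lemma}

\begin{proof}
For $a=2$, part (a) is immediate, since $V$ is a level set of $s_{12}$. Let $a\ge3$ and $m=\min(L,4)$.

\emph{Preliminaries.} All critical configurations are obtained as follows. Put $Y_0$ at rest and choose the successive $Y_l$ in a fixed $m$-dimensional subspace. In the rest frame of its parent, the velocity of $Y_b$ ranges over a sphere if $n_b=1$, and over an open ball otherwise. Then choose the jets within each vertex and apply a Lorentz transformation. For $L=2$ there is at most one discrete choice, which a rotation removes. The parameter space is thus a connected analytic manifold. A polynomial identity that holds on an open piece of it holds on all of it.

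At a generic critical configuration, any $m$ of the $Y_l$ are independent. Let $\sum_l\alpha_lY_l=0$ be a linear relation. Wherever the $Y_l$ have rank $m$, such relations are spanned by cofactor expressions, which are polynomial in the momenta. Define
\[
x_b=\sum_{l<b}\alpha_lY_l .
\]
Multiplying $Y_l\cdot\delta Y_l=0$ by $\alpha_l$ and summing eliminates $\delta q$. Every tangent vector to $V$ at a generic point therefore obeys
\begin{equation}
\sum_b x_b\cdot\delta Q_b=0 .
\label{normal}
\end{equation}
These relations have the form of the Landau equations \cite{Landau}. For $L\ge4$, Lagrange multipliers show that every linear condition on the tangent space is of this form.

We will use configurations that are \emph{flat at $b$}. In these, $Y_{b-1},Y_b,Y_{b+1}$ lie in a two-plane, no two of them are parallel, and the other choices are generic. The rank is still $m$. For the relation among these three momenta,
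\begin{equation}
x_b=\alpha_{b-1}Y_{b-1}\ne0,\qquad x_{b+1}=-\alpha_{b+1}Y_{b+1}\neq0,
\label{flat}
\end{equation}
and all other $x$'s vanish.

\emph{Part (a).} Suppose a piece of $V$ is invariant under Lorentz transformations of the subset $S$. By Eq.~\eqref{normal},
\begin{equation}
\sum_{i\in S}p_i\wedge x_{b(i)}=0
\label{moment}
\end{equation}
identically, where $b(i)$ is the vertex of jet $i$.

If $S$ separates two jets $i,j$ of one vertex $b$, vary them by $\delta p_i=-\delta p_j=\varepsilon$, with $\varepsilon$ orthogonal to both. Then $\varepsilon\wedge x_b=0$ for a two-plane of vectors $\varepsilon$, so $x_b=0$. This fails at a generic configuration for a relation among $m+1$ consecutive $Y_l$ that include $Y_{b-1}$ and $Y_b$.

Otherwise $S$ is a union of vertices, and it separates some adjacent pair $b,b+1$. At a configuration flat at $b$, the left side of Eq.~\eqref{moment} is a nonzero multiple of $Y_{b-1}\wedge Y_b$. This is again a contradiction.

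\emph{Part (b), the vertices.} Suppose jets $i,j$ share a vertex of the second chain but lie at vertices $b<b'$ of the first. The variation $\varepsilon$ above is tangent to the common piece. Equation~\eqref{normal} for the first chain then gives
\begin{equation}
(x_{b'}-x_b)\wedge p_i\wedge p_j=0
\label{wedge}
\end{equation}
identically. If $b'=b+1$, take a generic configuration with $x_{b'}-x_b=\alpha_bY_b\ne0$. If $b'>b+1$, take one flat at $b$, where $x_{b'}-x_b=-\alpha_{b-1}Y_{b-1}$. In both cases $x_{b'}-x_b$ is timelike.

If $n_b\ge2$, then $p_i$ can point in any direction with $p_j$ and the $Y_l$ held fixed. Equation~\eqref{wedge} would make $x_{b'}-x_b$ parallel to the null vector $p_j$. So $n_b=1$, and likewise $n_{b'}=1$. Since $a\ge3$, we have $L\ge3$. Equation~\eqref{wedge} now says, in the first case, that $Y_{b-1},Y_b,Y_{b+1}$ are dependent. In the second it says that $Q_{b'}$ lies in their two-plane. Both statements are false for the chosen configurations.

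Exchanging the chains shows that they divide the jets into the same vertices. For $L=1$ the proof is complete.

\emph{Part (b), irreducibility for $2\le L\le4$.} Regard $\Delta$ as a polynomial in the entries of $\Gamma$, with $\Gamma_{bb}=0$ when $n_b=1$. An affine change of variables replaces these entries by the products $Y_l\cdot Y_{l'}$ with $l<l'$. Here $Y_{b-1}\cdot Y_b$ is a constant when $n_b=1$.

Let $D_{l,l'}$ be the Gram determinant of $Y_l,\dots,Y_{l'}$. We claim that it is nonzero and squarefree, and that each of its irreducible factors involves $Y_l\cdot Y_{l'}$. For $l'=l+1$ it is a nonzero constant or a product of two distinct linear factors. For $l'\ge l+2$, Jacobi's determinant identity shows that it is quadratic in $Y_l\cdot Y_{l'}$, with leading coefficient $-D_{l+1,l'-1}$ and discriminant
\[
4\,D_{l,l'-1}\,D_{l+1,l'} .
\]
By induction the two determinants here are squarefree. They are coprime, since every factor of the first involves a variable absent from the second. A factor of $D_{l,l'}$ independent of $Y_l\cdot Y_{l'}$ would divide the discriminant twice, and a repeated factor involving it would make the discriminant vanish. This proves the claim.

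A factorization of $D_{l,l'}$ would now make the discriminant a square, and hence a constant. That happens only for two single-jet vertices. So $\Delta$ is irreducible when $a\ge3$.

The map from the jets to the free entries of $\Gamma$ is generically a submersion. The polynomials $\Delta$ and $\Delta'$ of the two chains therefore vanish on a common hypersurface. It follows that $\Delta'=\kappa\Delta$ for a constant $\kappa\ne0$.

\emph{Part (b), order and masses for $2\le L\le4$.} Index the vertices by their positions in the first chain. Let $d'_b$, $A'$ and $\operatorname{sgn}'$ describe the second. We compare terms of equal degree in Eq.~\eqref{Delta}, and separate them further by the rescaling $\Gamma_{ij}\to t_it_j\Gamma_{ij}$.

The terms of degree $L-1$ give $d'_id'_j=\kappa\,d_id_j$ whenever $(\adj\Gamma)_{ij}\not\equiv0$. For $L=3,4$ all diagonal cofactors are nonzero. For $L=2$ the off-diagonal cofactor and at least one diagonal cofactor are nonzero. All $d_b$ and $d_b'$ are positive, so $d'=\lambda d$ and $\kappa=\lambda^2$ with $\lambda>0$.

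Define the antisymmetric matrix $\Theta_{jl}=\operatorname{sgn}'(j,l)-\lambda\operatorname{sgn}(j-l)$. The terms of degree $L$, divided by $\det\Gamma$, give
\begin{equation}
A'-\lambda^2A=2\lambda\sum_{i,l}d_i\sum_j(\Gamma^{-1})_{ij}\,\Theta_{jl}\,\Gamma_{jl}.
\end{equation}
The term $(i,l)$ scales as $t_l/t_i$, so it vanishes for $i\ne l$. The inner sum is thus a diagonal matrix, with entries $\gamma_l$ say. Equivalently, $\Theta_{jl}\Gamma_{jl}=\gamma_l\Gamma_{jl}$ for all $j,l$.

For $j\ne l$ this gives $\Theta_{jl}=\gamma_l$, and so $\gamma_l=-\gamma_j$. If $L\ge3$, all $\gamma_l$ vanish. If $L=2$, some $\Gamma_{ll}\not\equiv0$, which gives $\gamma_l=\Theta_{ll}=0$, and again both vanish. Hence $\Theta=0$. It follows that $\lambda=1$, the orders agree, $d'=d$ and $A'=A$. The $d_b$ and $A$ fix all the masses.

\emph{Part (b) for $L\ge5$.} Let $I$ be a set of four consecutive vertices of the second chain. Their polynomial \eqref{Delta} vanishes on the common piece, with generically nonzero differential. This differential has the form \eqref{normal} for the first chain, with some $\alpha\ne0$. It involves no jet outside $I$. Therefore $x_b=t_bQ_b$ for every $b\notin I$, with some numbers $t_b$. Include $b=0$ and $b=L+1$ among these indices, with $x_b=0$ and $t_b=0$. For successive such indices $b<b'$,
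\begin{equation}
t_{b'}Q_{b'}-t_bQ_b=\sum_{b\le l<b'}\alpha_lY_l .
\label{gap}
\end{equation}

Suppose at most two elements of $I$ lie between $b$ and $b'$, and one of $t_b,t_{b'}$ is zero. Then Eq.~\eqref{gap} relates at most four of the $Y_l$, so the other $t$ and these $\alpha_l$ vanish. If three elements lie between them and both $t$'s are zero, these $\alpha_l$ vanish for the same reason.

If $I$ were not consecutive in the first chain, no interval would contain four of its elements and at most one would contain three. Working inward from both ends would give $\alpha=0$. So $I$ is consecutive in both chains. The case $L=4$ shows that its order and masses agree. Overlapping choices of $I$ complete the proof.
\end{proof}

\section{Separating the Processes in a Mixture}
\label{separation}

We now prove Theorem~\ref{main}. Label the jets of every process in all possible ways, and multiply each weight by a smooth function $\varphi\ge0$ of the missing transverse momentum. After integrating over the invisible momenta, equality of the samples becomes an identity between measures on the jet momenta,
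\begin{equation}
\sum_t\pm\,\mu_t=0 .
\label{sum}
\end{equation}
The sum is finite, each $\mu_t$ is positive, and the sign tells which sample the term $t$ belongs to.

Call a chain \emph{long} if $L\ge4$, and \emph{short} if it has at least two jets and $L\le3$. Two labelled chains \emph{agree} if they have the same jets and type and, for $a\ge3$, the same assignment of jets to vertices. Fix a term $t_0$ of the first sample. We reduce Eq.~\eqref{sum} to the terms that contain its long and short chains.

\emph{Long chains.} Let $X_t$ be the set on which the jets of each long chain of $t$ lie on its $V$, while the other jets are free. The measure $\mu_t$ has a density with respect to surface measure on $X_t$. Take the part of Eq.~\eqref{sum} that has such a density on $X_{t_0}$. Terms with $X_t$ of higher dimension give this set zero measure. Terms with $X_t$ of lower dimension are concentrated on a null set for its surface measure. Among terms of equal dimension, only those that share an open piece with $X_{t_0}$ contribute.

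Now $X_t$ is invariant under separate Lorentz transformations of each long chain and of each other jet. By Lemma~\ref{rigid}(a), the jets of a long chain of $t_0$ must lie within one long chain of $t$. The converse holds by symmetry, so the jet sets coincide. By Lemma~\ref{rigid}(b), the long chains agree.

We may therefore fix their jets at a generic point. This leaves an identity of the form \eqref{sum} between densities in the remaining jets. It contains only terms whose long chains agree with those of $t_0$.

\emph{Short chains.} Let $c$ be a short chain of $t_0$. Its set $V$ defines a hypersurface in the remaining jet momenta. Near a generic point of this hypersurface, a term is $C^2$ unless one of its short chains has locally the same hypersurface. By Lemma~\ref{rigid}(a), the equation of the hypersurface depends on every jet of the chain. Such a chain therefore has the same jets as $c$.

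If $a\ge3$, it agrees with $c$ by Lemma~\ref{rigid}(b). By Eq.~\eqref{local}, all these terms vanish on the same side and have the same exponent. Their signed sum is
\[
\theta(H)\,H^{1-L/2}\,[\,\mathcal R+O(H)\,] .
\]
It must be Lipschitz across $H=0$, because the other terms are. The exponent is $1/2$, $0$ or $-1/2$, so $\mathcal R=0$.

If $a=2$, the on-shell and off-shell types with equal end points share the hypersurface. Their signed sum is
\[
\theta(H)\,[\,\mathcal R_{\rm on}+\mathcal R_{\rm off}\sqrt H+O(H)\,],
\]
and both coefficients must vanish separately.

In each case the vanishing coefficient is a signed sum over terms with a chain agreeing with $c$. In each term, the integral over the invisible momentum of that chain is replaced by a positive factor times the weight at $q=q_\parallel$. Fixing the jets of $c$ at a generic point of $V$ again leaves an identity of the form \eqref{sum}. If $t_0$ has a second short chain, we repeat the step.

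\emph{Lists (i) and (ii).} Set $\varphi=1$. By (A2) and continuity, the contribution of $t_0$ to the final identity is positive on an open set, which contains generic points. The other terms of the first sample have the same sign. So the identity contains a term of the second sample. That term has all the long and short chains of $t_0$. Exchanging the samples proves that lists (i) and (ii) coincide.

\emph{List (iii).} Let $c$ have a type that occurs in no pair of list (ii). Suppose it occurs opposite a one-jet chain in $t_0$, but in the second sample only opposite chains without jets. The final identity holds for every $\varphi$ and is continuous in the remaining jets. At fixed jets, it therefore equates two positive measures on the missing transverse momentum. In each term, the invisible momentum of $c$ is fixed and only shifts this measure.

Let $q$ be the other invisible momentum, with transverse energy $E_T$ and rapidity $y_q$. For a chain without jets, the density in $\vec q_T$ is $\frac12\int W\,dy_q$, which is bounded. The measure from the second sample thus has a bounded density.

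For a one-jet chain with jet $p$, the mass-shell condition reads
\[
2p_TE_T\cosh(y_q-y_p)-2\,\vec p_T\cdot\vec q_T=d_1 .
\]
The density in $\vec q_T$ is a sum over its two solutions,
\[
\sum_{\pm}\frac{W}{4p_TE_T\,|\sinh(y_q-y_p)|}.
\]
By (A2), we can fix the jets so that $W>0$ at a point with $y_q=y_p$. The density from $t_0$ is then unbounded. The other terms of the first sample are positive and cannot cancel it. This contradiction proves that list (iii) is also common to the two samples. \qed

\end{document}
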